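\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gro}{\mathcal{O}}
\newcommand{\rate}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Storage utilization of B-trees under random insertions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the leaves of a B$^+$-tree under a long sequence of random insertions and deletions, both equally likely. Deletions follow the merge-at-half policy: a leaf that becomes too small evens out its load with its fuller neighbour, and is merged if both neighbours are minimal. For insertions alone, Yao showed that large leaves are filled to a fraction $\log 2\approx 69\%$. We prove that in the steady state with deletions the expected storage utilization tends to $1/2$, its worst-case value, as the capacity of the leaves tends to infinity. We also show that redistributions become infinitely more frequent than splits and merges. The proof uses the logarithm of a generating function of sets of leaves as a potential.
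\end{abstract}

\maketitle

\section{Introduction}

Bayer and McCreight~\cite{BM} designed B-trees so that every node other than the root stays at least half full under arbitrary insertions and deletions. How full the nodes are on average was first determined by Yao~\cite{Yao}. For a tree built by random insertions he showed that the storage utilization tends to $\log 2$ as the node capacity grows. His method, now called fringe analysis, was developed further by Eisenbarth et al.~\cite{EZGMW}; see Baeza-Yates~\cite{BY} for a survey and Chauvin et al.~\cite{CGPT} for limit laws obtained from urn models. It rests on the fact that an insertion changes a leaf in a way that does not depend on its neighbours. The expected numbers of leaves of each size therefore satisfy a closed system of linear recurrences.

\smallskip

With deletions this system no longer closes, because the repair of an underflow depends on the adjacent leaves. Mehlhorn~\cite{Meh} obtained partial results for height-balanced trees under random insertions and deletions. For B-trees the steady state has been studied through approximate models and simulations, notably by Quitzow and Klopprogge~\cite{QK} and by Johnson and Shasha~\cite{JS}, whose work is the closest to ours. Johnson and Shasha compare two policies. Under \emph{free-at-empty} a leaf is removed only when it holds no record. Leaves then still do not interact, and for equally many insertions and deletions they find a utilization of about $39\%$. For the classical \emph{merge-at-half} policy their approximate analysis indicates a higher utilization, together with a much higher rate of restructuring. Amortized bounds for related policies are due to Huddleston and Mehlhorn~\cite{HM} and to Sen and Tarjan~\cite{ST}. To our knowledge, the steady-state utilization under merge-at-half has not been determined rigorously.

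\subsection{Random updates in B$^+$-trees}\label{SecModel}
Fix an integer $a\ge2$ and a capacity $b\in\{2a-1,2a\}$. The records of a B$^+$-tree are stored in its leaves, which form a linearly ordered list. Each leaf holds between $a$ and $b$ records. The other nodes form the index, whose shape changes only when a leaf is created or removed. We use the form of merge-at-half described by Jannink~\cite{Jan}, in which the neighbours of a leaf are the adjacent leaves in the list, whatever their parents are.
\begin{itemize}
\item If an insertion leaves $b+1$ records in a leaf, the leaf is \emph{split} in two, as evenly as possible.
\item If a deletion leaves $a-1$ records in a leaf, we say that it \emph{underflows}, and its fuller neighbour is inspected. If this neighbour has more than $a$ records, the two leaves divide their records as evenly as possible. We call this a \emph{share}, with the underflowing leaf as \emph{receiver} and the neighbour as \emph{donor}.
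\item Otherwise every neighbour has exactly $a$ records, and the leaf is \emph{merged} with one of them.
\end{itemize}
Ties, the place of an odd record and the side of a merge may be decided by any fixed rule that depends only on the shape of the index. For example, if $a=4$, a deletion in the middle one of three leaves of sizes $(5,4,7)$ gives $(5,5,5)$, while from $(4,4,4)$ it gives $(7,4)$ or $(4,7)$.

As usual in fringe analysis, the position of an update is uniform in rank. Each operation picks a record uniformly at random. With probability $1/2$ a new record is inserted next to it, in the same leaf, and otherwise it is deleted. To have a steady state, we skip an operation if it would take the number of records out of the range $[n,2n]$. This defines a finite Markov chain, and \emph{steady state} means any of its stationary distributions. If there are $m$ records and $N$ leaves, the storage utilization is
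\[
U=\frac{m}{bN}\ge\frac ab\ge\frac12 .
\]
In this work we determine the behaviour of $U$ for large trees with large leaves.

\subsection{Notation}
All limits are taken by letting first $n\to\infty$ and then $a\to\infty$. Thus $q=o(1)$ means $\lim_{a}\limsup_{n}\sup|q|=0$, where the supremum is over all steady states and any other parameters are kept fixed. The letter $C$ denotes absolute constants that may change from line to line, and $C(\eps)$ denotes constants depending on $\eps$. We write $x_+=\max(x,0)$, and $\log$ is the natural logarithm.

\subsection{Auxiliary results from probability}
We use two classical facts. The first is the FKG inequality~\cite{FKG}. If a probability measure $\mu$ on $\{0,1\}^N$ satisfies $\mu(\sigma\wedge\tau)\mu(\sigma\vee\tau)\ge\mu(\sigma)\mu(\tau)$ for all $\sigma,\tau$, then increasing functions are non-negatively correlated. The hypothesis holds if $\mu$ is a product of non-negative one-site factors and non-negative nearest-neighbour factors $W$ with $W(0,0)W(1,1)\ge W(0,1)W(1,0)$.

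The second is Feller's diffusion approximation~\cite[Chapter 9]{EK}. If each individual of a population gives birth at rate $a$ and dies at rate $a$, then the population size divided by $a$ converges, as $a\to\infty$ and for convergent initial values, to the solution of $dY=\sqrt{2Y}\,dW$.

\subsection{Plan of the paper}
Section~\ref{SecResults} states the results. In Section~\ref{SecPrelim} we pass to continuous time and derive balance equations. Section~\ref{SecMinimal} shows that adjacent minimal leaves arise essentially only from splits or in long runs of nearly minimal or nearly full leaves. In Section~\ref{SecRate} we deduce that splits and merges are rare, which is the main step. The theorems are proved in Section~\ref{SecUtil}.

\section{Results}\label{SecResults}

\begin{theorem}\label{ThmUtil}
The expected storage utilization of a B$^+$-tree in the steady state satisfies
\[
\E(U)=\frac12+o(1).
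\]
Explicitly, for every $\eps>0$ there is an $a_0$ such that, for all $a\ge a_0$ and all $n\ge n_0(a,\eps)$, every steady state has $\frac12\le\E(U)\le\frac12+\eps$.
\end{theorem}

\begin{theorem}\label{ThmRates}
Let $p_{\mathrm{split}}$, $p_{\mathrm{merge}}$ and $p_{\mathrm{share}}$ be the probabilities that an operation in the steady state causes a split, a merge and a share, respectively. Then
\[
a^2p_{\mathrm{split}}=a^2p_{\mathrm{merge}}\to0\qquad\text{and}\qquad a^2p_{\mathrm{share}}\to\infty .
\]
\end{theorem}

\begin{remark}
The reason for Theorem~\ref{ThmUtil} is an asymmetry. A split needs one leaf at the upper bound, whereas a merge needs three adjacent leaves at the lower bound. Since splits and merges must balance, the leaves are driven towards the lower bound. The difficulty is that the sizes of neighbouring leaves are strongly dependent. In particular, one has to exclude a steady state in which long runs of almost minimal leaves keep forming and then collapse in bursts of merges.
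\end{remark}

\begin{remark}
Our proof gives no useful speed of convergence in $a$, so it makes no prediction for a particular capacity. It concerns the algorithm and the random model of Section~\ref{SecModel}. We do not treat variants in which a single record is borrowed, only one neighbour is inspected, or neighbours must have the same parent. Nor do we treat independent identically distributed keys, which in the presence of deletions give a different model.
\end{remark}

\section{Preliminaries}\label{SecPrelim}

\subsection{Continuous time description}\label{SecCont}
We let every record trigger an insertion at rate $a$ and a deletion at rate $a$. The total rate is $2am$ with $n\le m\le 2n$. A steady state of the chain, reweighted by $1/m$, is stationary for this process, and each of the two laws has density at most $2$ with respect to the other. From now on we work with the stationary process in continuous time.

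A leaf $v$ with $a(1+x_v)$ records has \emph{excess} $x_v\in[0,1]$. We divide an operation into a \emph{step} and a possible \emph{repair}. A step changes $x_v$ by $+1/a$ or by $-1/a$, each at rate $a^2(1+x_v)$. The repairs are as follows.
\begin{itemize}
\item A split replaces a leaf of excess $1$ or $1+1/a$ by two leaves with excesses in $\{0,1/a\}$.
\item A share replaces the excesses $-1/a$ and $z\ge1/a$ by $x',x''\in[0,1/2]$, where $x'+x''=z-1/a$ and $|x'-x''|\le1/a$. The letter $z$ always denotes the excess of the donor.
\item A merge replaces two leaves of excesses $-1/a$ and $0$ by one leaf of excess $1-1/a$. The other neighbour of the underflowing leaf has excess $0$; we call it the \emph{witness}.
\end{itemize}
For a function $Q$ of the state we put $\av{Q}=\frac an\E(Q)$, so that $\frac12\le\av{N}\le2$. The \emph{rate} $\rate(\mathcal A)$ of a class $\mathcal A$ of events is $a/n$ times their expected number per unit time. We write $\rate(w;\mathcal A)$ if each event is counted with a weight $w$.

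Our basic tool is that every function of the state has expected drift zero. We will also attach labels from a finite set to the leaves. By taking a Ces\`aro limit, every stationary law extends to a stationary law of the labelled process.

Two boundary effects will be ignored. First, $m$ is a birth and death chain with stationary weights proportional to $1/m$. Hence, as $n\to\infty$, the expected number of skipped operations per unit time stays bounded, and the probability of a skipped operation in a unit time interval tends to $0$. Second, the expected number of operations per unit time within a bounded distance from an end of the list also stays bounded. Each function used below changes in one operation by an amount bounded independently of $n$. After multiplication by $a/n$, both effects therefore vanish as $n\to\infty$.

\subsection{Balance equations}
As $N$ has expected drift zero, splits and merges have the same rate, which we denote by
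\[
\rho=\rate(\text{splits})=\rate(\text{merges}).
\]
Let $\varphi$ be a locally Lipschitz function and put $D\varphi(x)=a^2\big(\varphi(x+\frac1a)-2\varphi(x)+\varphi(x-\frac1a)\big)$. The drift of $\sum_v\varphi(x_v)$ gives
\begin{equation}\label{EqBalance}
\Big\langle\sum_v(1+x_v)D\varphi(x_v)\Big\rangle+\rate\Big(\varphi(x')+\varphi(x'')-\varphi(z)-\varphi(-\tfrac1a);\ \text{shares}\Big)+\rho\,e(\varphi)=o(1).
\end{equation}
Here $e(\varphi)=\Gro(1/a)$ is the change caused by one split plus the change caused by one merge.

\begin{lemma}\label{LemBasic}
Call a share \emph{special} if $z\ge1-1/a$ and the receiver has been the witness of a merge and has not changed since. Then
\[
\tfrac12-o(1)\le\rate(z^2;\ \mathrm{shares})\le16+o(1),\qquad \rate(\mathrm{special\ shares})\ge\frac{\rho}{16}-o(1),\qquad \rho\le C+o(1).
\]
\end{lemma}

\begin{proof}
Take $\varphi(x)=x^2$ in~\eqref{EqBalance}. The first term lies in $[1,8]$, and $e(\varphi)\in\{-2/a,-4/a\}$. The change in a share lies between $-2z^2$ and $-z^2/2$. This proves the upper bound $16+o(1)$.

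After a merge, the witness and the merged leaf are adjacent. They stay unchanged until there is an operation in one of them or in one of their two outer neighbours. These operations have total rate at most $16a^2$, and deletions in the witness have rate $a^2$. So with probability at least $1/16$ the first of them is a deletion in the witness, which causes a special share. Different merges give different shares in this way, since any later merge with the same witness starts with an operation in a neighbour of that witness.

This proves the second assertion, and the third follows from the first two bounds obtained. Finally, $\rho\,e(\varphi)=o(1)$ gives the lower bound $\frac12-o(1)$.
\end{proof}

\section{The formation of adjacent minimal leaves}\label{SecMinimal}

\subsection{Marked and exceptional leaves}
Fix $\kappa\in(0,1/20)$ and an integer $K\ge3$. A share is \emph{large} if $z\ge\kappa$ and \emph{small} otherwise. Splits, merges and large shares are called \emph{major events}. By Lemma~\ref{LemBasic},
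\begin{equation}\label{EqMajor}
\rate(\text{major events})\le C\kappa^{-2}+o(1).
\end{equation}
We regard the leaves taking part in a major event as disappearing, and the resulting leaves as newly born. The witness of a merge does not take part in it. Leaves keep their identity in steps and small shares.

A leaf $u$ is \emph{low} if $x_u\le1/2$ and \emph{high} otherwise, and we put $d_u=\min(x_u,1-x_u)$. A \emph{block} is a set of consecutive leaves. Its \emph{mass} is the sum of the $d_u$. Its \emph{length} is the number of its low leaves plus twice the number of its high leaves. Thus a full leaf counts like the two minimal leaves into which it may split. For a low leaf $v$ let
\[
s_k(v)=\text{the least mass of a block that contains $v$ and has length at least $k$},
\]
and for a high leaf put $s_k(v)=\infty$.

Leaves born in a split are \emph{marked}. Leaves born in a merge or a large share are unmarked, and become marked as soon as $s_K(v)<\kappa$. A leaf that is still unmarked when $s_2(v)=0$ becomes \emph{exceptional}. Both labels are kept until the leaf disappears. In particular, just before a merge, each of the two merging leaves and the witness is marked or exceptional.

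\subsection{The rate of exceptional leaves}
The idea of the next proof is that a block of small mass between two larger leaves is refilled from outside long before its mass can vanish. We use a test function with a radial and an angular part, as in the study of Brownian motion in a wedge~\cite{VW}.

\begin{prop}\label{PropExceptional}
For fixed $\kappa$ and $K$, the rate at which leaves become exceptional is $o(1)$.
\end{prop}

\begin{proof}
Let $Q_k(\eps)$ be the rate of the events that an unmarked leaf $v$ has $s_k(v)<\eps$ for the first time. By the marking rule, $Q_K(\kappa)=0$. We will show that, for $2\le k<K$, $0<\eps\le\kappa$ and $0<\eps'<\eps/10$,
\begin{equation}\label{EqInduction}
Q_k(\eps')\le Q_{k+1}(\eps)+\frac{C(\eps,K)}{\log(\eps/\eps')}+o(1).
\end{equation}
By downward induction on $k$, for every $\eta>0$ there is then an $\eps>0$ with $Q_2(\eps)\le\eta+o(1)$, and this proves the proposition.

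We \emph{watch} a leaf $v$ that is born unmarked until it disappears, becomes marked, has $s_{k+1}(v)<\eps$, or has $s_k(v)<\eps'$. The watch ends in \emph{success} if only the last of these happens. We have to bound the rate of successes.

Call a block \emph{light} for $v$ if it contains $v$, has length at least $k$, and has mass less than $\eps/2$, and if $v$ is low. For a watched leaf we have $s_{k+1}(v)\ge\eps$. So there is at most one light block $B$, its length is exactly $k$, and both its outer neighbours have $d>\eps/2$.

Suppose that after an operation $v$ lies in a light block of mass less than $\eps/5$. Then the leaves from which this block arose formed a light block before the operation. Indeed, a step, a split or a merge changes the mass by $\Gro(1/a)$, and passing to the predecessors does not reduce the length. A leaf that leaves a share with excess $x$ had excess at most $2x+2/a$ before it.

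If $B$ exists, let $S$ be its mass. Let $w$ be the leftmost leaf in the run of low leaves of $B$ that contains $v$. The left neighbour of $w$ is high or lies outside $B$, so its excess exceeds $\eps/2$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ up to $\eps/10$ and to $0$ from $\eps/5$ on. Put
\begin{equation}\label{EqPhi}
\Phi_v=\chi(S)\Big(g\Big(\frac{x_w}{S}\Big)+\gamma\log\frac{\eps}{S}\Big),\qquad g(p)=1-e^{-9Kp},\qquad\gamma=e^{-9K}.
\end{equation}
If there is no light block, or if $v$ is not watched, put $\Phi_v=0$. Then $\Phi_v\ge0$. At its birth $v$ is high or has $x_v\ge\kappa/3$, so $\Phi_v=0$ at that moment.

By the preceding remarks, $\Phi_v$ can increase only while $B$ exists. An operation outside $B$ does not affect $B$, because the outer neighbours cannot underflow. For an operation inside $B$ we first evaluate~\eqref{EqPhi} after the step, allowing $d=-1/a$, and then consider the repair.

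\smallskip
\emph{Steps.} The quantities $\xi=x_w$ and $\zeta=S-\xi$ make symmetric jumps of size $1/a$, never simultaneously. As $k\ge2$, the block $B$ has at least two leaves. So the variance rates of $\xi$ and $\zeta$ satisfy $\sigma_1,\sigma_2\ge2$ and $\sigma_1+\sigma_2\le4K$. Since $S\ge\eps'$, the drift due to steps is $\frac12(\sigma_1\partial_\xi^2+\sigma_2\partial_\zeta^2)\Phi_v+o(1)$. For $S\ge\eps/10$ this is at most $C(\eps,K)+o(1)$. For $S<\eps/10$ and $p=\xi/S\in[0,1]$ we get
\begin{align*}
S^2(\sigma_1\partial_\xi^2+\sigma_2\partial_\zeta^2)\Phi_v&=g''(p)\big(\sigma_1(1-p)^2+\sigma_2p^2\big)+2g'(p)\big(\sigma_2p-\sigma_1(1-p)\big)+\gamma(\sigma_1+\sigma_2)\\
&\le g''(p)+8Kg'(p)+4K\gamma=-Kg'(p)+4K\gamma\le0 .
\end{align*}

\smallskip
\emph{Shares.} A share between two low leaves of $B$ preserves $S$. Its receiver is not $w$, since $w$ has a fuller neighbour on its left. So $x_w$ does not increase, and neither does $\Phi_v$. In any other share with receiver in $B$, the donor is high or lies outside $B$. The receiver then ends up as a low leaf with excess at least $\eps/4-1/a>\eps/5$, and $\Phi_v$ drops to $0$.

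\smallskip
\emph{Splits and merges.} These change $S$ by $\Gro(1/a)$ and may change $w$. Hence they increase $\Phi_v$ by at most $2$, and each of them concerns at most $2K$ watched leaves.

\smallskip
At a success, $\Phi_v$ drops to $0$ from a value of at least $\gamma\log(\eps/\eps')$. Since $\sum_v\Phi_v$ has expected drift zero, we obtain
\[
\gamma\log(\eps/\eps')\,\rate(\text{successes})\le C(\eps,K)\av{N}+8K\rho+o(1).
\]
Together with Lemma~\ref{LemBasic} this proves~\eqref{EqInduction}.
\end{proof}

\section{The rate of splits and merges}\label{SecRate}

The aim of this section is the following statement.

\begin{prop}\label{PropRho}
We have $\rho=o(1)$.
\end{prop}

The proof keeps an account of marks. A split supplies two marked leaves and a merge uses up two, but every special share uses up a further one. Apart from exceptional leaves, this loss can be made good only in long blocks of small mass. We construct a potential that, roughly speaking, sees only the parts of the list where the average excess is above a level $\delta$. It pays for the loss of marks but gains almost nothing from their replacement.

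\subsection{Generating function description}
Fix $\delta_0\in(0,1/10)$ and put
\begin{equation}\label{EqParameters}
\kappa=\frac{\delta_0}{8},\qquad\theta=\delta_0^3,\qquad L=\lceil\delta_0^{-2}\rceil,\qquad A=\frac{L}{\theta\delta_0^2},\qquad K=\Big\lceil\frac{16A}{\delta_0}\Big\rceil .
\end{equation}
We need one more label. A leaf is born \emph{open} if $x_v\ge2\kappa$ and \emph{closed} otherwise. Later it becomes open whenever $x_v\ge2\kappa$, and closed whenever $x_v<\kappa$.

The function $\sum_{v\text{ closed}}(x_v-\kappa)_+^2$ has drift at most $4N$ due to steps. It is unchanged by small shares and closings, grows by at most $2\kappa^2$ in a major event, and drops by at least $\kappa^2$ at an opening. Moreover, a leaf becomes marked at most once. Hence~\eqref{EqMajor} gives
\begin{equation}\label{EqAllEvents}
\rate(\text{major events, openings and markings})\le C\kappa^{-2}+o(1).
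\end{equation}

Let $\psi$ be a fixed smooth concave function that agrees with $\min(x,2(1-x))$ outside $[1/2,3/4]$ and lies below it everywhere. On $[0,1]$ we have $0\le-\psi''\le C\psi$ and $|\psi'|\le2$. For $\delta\in[\delta_0,1/2]$ define
\[
h_v=\psi(x_v)-\delta c_v,\qquad c_v=\begin{cases}1/2,&\text{if $v$ is marked or exceptional},\\ 1,&\text{otherwise}.\end{cases}
\]
Whatever the value of $c_v$,
\begin{equation}\label{EqNegative}
h_v\le2\kappa-\delta/2\le-\delta_0/4\qquad\text{if $x_v<2\kappa$ or $d_v<\kappa$}.
\end{equation}
In particular $h_v<0$ for closed leaves, also directly after a step.

A set $J$ of leaves is a union of maximal intervals of the list; let $\iota(J)$ be their number. We call $J$ \emph{admissible} if each of these intervals begins and ends with an open leaf. The generating function and the potential are
\[
Z=\sum_{J\text{ admissible}}\exp\Big(\frac1\theta\Big(\sum_{v\in J}h_v-A\,\iota(J)\Big)\Big),\qquad F=\theta\log Z\ge0 .
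\]
This is the partition function of a one-dimensional Ising model in the field $(h_v)$. For a fixed state of the tree, let $\mathbf P$ and $\mathbf E$ refer to a random admissible set $J$, chosen with probability proportional to its term in $Z$. We put
\[
p_v=\mathbf P\{v\in J\},\qquad M_\delta=\sum_v\psi(x_v)(1-p_v),\qquad V_\delta=\sum_vp_v(1-p_v).
\]

\subsection{The drift of the potential}
In each operation we update the state in this order: the step, the repair, openings and closings, markings, and exceptional labels.

\begin{lemma}\label{LemJumps}
For large $a$ the following statements hold.
\begin{enumerate}
\item[(i)] A small share does not change $F$, and a closing does not increase it.
\item[(ii)] Declaring a closed leaf open increases $F$ by at most $\theta\log4$.
\item[(iii)] A marking increases $F$ by at most $\theta\log2$, and an exceptional label by at most $\delta/2$.
\item[(iv)] A major event that changes $\sum_vh_v$ by $\Delta$ increases $F$ by at most $\Delta_++C\theta+1/a$.
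\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two leaves of a small share are adjacent and closed, so an admissible set contains both or neither. The sum of their values $h_v$ is preserved. A closing only removes terms from $Z$.

(ii) The new admissible sets are those in which the leaf $v$ is the left end, the right end, or the whole of an interval. Remove $v$ from such a set, and then remove closed leaves from the exposed end until an open leaf is met. The resulting set was admissible before, and its term is at least as large. The map is injective in each of the three cases, so $Z$ grows at most by the factor $4$.

(iii) The second claim is clear. If $v$ is being marked, it lies in a block $B$ of at least $K/2$ leaves, all with $d<\kappa$. By~\eqref{EqNegative} they all have $h\le-\delta_0/4$, also after the marking. Let $Z_0$ and $Z_1$ be the sums over the admissible sets that omit and contain $v$, respectively, after the marking. The marking does not affect $Z_0$, so it suffices to show $Z_1\le Z_0$.

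Given $J\ni v$, let $I$ be its interval containing $v$, and let $\ell=|I\cap B|$. Remove $I\cap B$ from $J$, and then remove closed leaves from the exposed ends as in (ii). The resulting set is admissible and omits $v$. The number of intervals grows by at most one, and only if $B\subseteq I$, in which case $\ell\delta_0/8\ge A$ by~\eqref{EqParameters}. So the term grows at least by the factor $e^{\ell\delta_0/(8\theta)}\ge e^{2\ell}$.

We can recover $J$ from its image, from $I\cap B$, for which there are at most $\ell$ choices, and from knowing on which sides $I$ extended beyond $I\cap B$. Hence $Z_1\le4Z_0\sum_{\ell\ge1}\ell e^{-2\ell}\le Z_0$.

(iv) The event replaces one or two old leaves by one or two new ones. In the old state, declare the old leaves and their two outer neighbours open. By (ii) this increases $F$ by at most $4\theta\log4$. If there are two new leaves, they have the same $c_v$, so their values $h_v$ differ by at most $1/a$.

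Let $J$ be admissible in the new state. Suppose it contains a new leaf $u$ but not the other new leaf $u'$. If $h_{u'}\ge0$ we add $u'$, and otherwise we remove $u$. This does not increase $\iota(J)$, and it decreases $\sum_{v\in J}h_v$ by at most $1/a$. Now $J$ contains all of the new leaves or none. In the first case we replace them by the old leaves, which decreases the sum by $\Delta$. The result is admissible in the modified old state, and it has at most three preimages.
\end{proof}

\begin{lemma}\label{LemDrift}
Uniformly for $\delta\in[\delta_0,1/2]$,
\[
\delta\rho\le C\Big(\av{M_\delta}+\frac{\av{V_\delta}}{\theta}+\frac{\theta}{\kappa^2}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
We have
\[
\frac{\partial^2F}{\partial x_v^2}=\psi''(x_v)p_v+\frac{\psi'(x_v)^2}{\theta}\,p_v(1-p_v),
\]
and the third derivative is bounded by $C\theta^{-2}$. So the steps contribute at most
\[
\Big\langle\sum_v(1+x_v)\psi''(x_v)p_v\Big\rangle+\frac{8\av{V_\delta}}{\theta}+o(1)
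\]
to the normalized expected drift of $F$.

Next we compute $\Delta$ for the major events. In a split, the old leaf has $h\ge-\delta-2/a$, and the two new leaves are marked and have total at most $1/a-\delta$. In a merge, both old leaves have $c_v=1/2$ and total $-\delta-1/a$, and the new leaf has $h=2/a-\delta$. In both cases $\Delta\le3/a$.

In a large share the new leaves are unmarked, so $\Delta\le G(z):=z-\psi(z)$, where $G\ge0$. In a special share the receiver has $c_v=1/2$ and $G(z)=1-\Gro(1/a)$, so even $\Delta_+\le G(z)-\delta/2$.

We combine these bounds with Lemmas~\ref{LemBasic} and~\ref{LemJumps}, Proposition~\ref{PropExceptional} and~\eqref{EqAllEvents}. As the expected drift of $F$ is zero,
\[
0\le\Big\langle\sum_v(1+x_v)\psi''(x_v)p_v\Big\rangle+\frac{8\av{V_\delta}}{\theta}+\rate\big(G(z);\ \text{shares}\big)-\frac{\delta\rho}{32}+\frac{C\theta}{\kappa^2}+o(1).
\]
On the other hand, \eqref{EqBalance} with $\varphi=\psi$ reads
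\[
\Big\langle\sum_v(1+x_v)\psi''(x_v)\Big\rangle+\rate\big(G(z);\ \text{shares}\big)=o(1).
\]
Subtracting this and using $-\psi''\le C\psi$ gives the assertion.
\end{proof}

\subsection{Averaging over the level}
For a single value of $\delta$ we have no useful bound on $M_\delta$ and $V_\delta$. On average over $\delta$, however, they are small in every state. Note that the labels do not depend on $\delta$.

\begin{lemma}\label{LemAverage}
In every state,
\[
\int_{\delta_0}^{1/2}\frac{M_\delta}{\delta^2}\,d\delta\le2N+\frac{A}{\delta_0},\qquad
\int_{\delta_0}^{1/2}\frac{V_\delta}{\theta}\,d\delta\le\frac{4N}{L}+\frac{4LN}{A\theta}+\frac L\theta .
\]
\end{lemma}

\begin{proof}
Put $P(\delta)=\sum_v\psi(x_v)-F$, so that $P\le N$. Differentiation gives
\[
P'=\mathbf E\sum_{v\in J}c_v\in[0,N],\qquad P''=-\frac1\theta\Var\Big(\sum_{v\in J}c_v\Big).
\]
Let $H\in[0,N]$ be the entropy of $\mathbf P$. From $F=\mathbf E\big(\sum_{v\in J}h_v-A\iota(J)\big)+\theta H$ we get
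\[
P=M_\delta+\delta P'+A\,\mathbf E\,\iota(J)-\theta H .
\]
It follows that
\begin{equation}\label{EqP}
M_\delta\le P-\delta P'+\theta N,\qquad P\ge-\theta N,\qquad\mathbf E\,\iota(J)\le2N/A .
\end{equation}
The interval from the first to the last open leaf, or the empty set if there is none, is admissible. It omits only leaves with $h_v<0$. Hence $F\ge\sum_vh_v-A$, that is, $P\le\delta N+A$. Since $(P-\delta P')/\delta^2=-(P/\delta)'$, we obtain
\[
\int_{\delta_0}^{1/2}\frac{M_\delta}{\delta^2}\,d\delta\le\frac{P(\delta_0)}{\delta_0}-2P(\tfrac12)+\frac{\theta N}{\delta_0}\le2N+\frac A{\delta_0}.
\]

For the second bound let $\sigma_v$ be the indicator of $v\in J$, and add a site with $\sigma=0$ at each end of the list. The law of $(\sigma_v)$ is a product of one-site factors and nearest-neighbour factors. The latter equal $1$ for equal values, and $e^{-A/(2\theta)}$ or $0$ for different values. By the FKG inequality all covariances $\Cov(\sigma_u,\sigma_v)$ are non-negative. As $c_v\ge1/2$, their sum is at most $-4\theta P''$.

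We also have $\Cov(\sigma_u,\sigma_v)\ge\Var(\sigma_v)-\mathbf P\{\sigma_u\ne\sigma_v\}$. We sum this over all $v$ except the last $L$, and over the $L$ leaves $u$ following $v$. Each of the $2\iota(J)$ interval ends separates at most $L^2$ such pairs, so
\[
L(V_\delta-L)\le-4\theta P''+2L^2\,\mathbf E\,\iota(J).
\]
It remains to use~\eqref{EqP} and $\int_{\delta_0}^{1/2}(-P'')\,d\delta\le N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropRho}]
Divide the inequality of Lemma~\ref{LemDrift} by $\delta^2$ and integrate over $[\delta_0,1/2]$. The terms in Lemma~\ref{LemAverage} that do not contain $N$ vanish after multiplication by $a/n$. We get
\[
\rho\log\frac1{2\delta_0}\le C\Big(1+\frac1{\delta_0^2}\Big(\frac1L+\frac{L}{A\theta}\Big)+\frac{\theta}{\delta_0\kappa^2}\Big)+o(1).
\]
By~\eqref{EqParameters} the right-hand side is at most $C+o(1)$, where $C$ does not depend on $\delta_0$. Since $\delta_0$ may be taken arbitrarily small, $\rho=o(1)$.
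\end{proof}

\section{Storage utilization and the rate of shares}\label{SecUtil}

\subsection{Leaves of large excess}
A leaf of large excess has a fair chance of splitting before it is disturbed. So Proposition~\ref{PropRho} forces such leaves to be rare.

\begin{lemma}\label{LemFew}
For every $\eps>0$ we have $\av{\#\{v:x_v\ge\eps\}}=o(1)$.
\end{lemma}

\begin{proof}
The count decreases in $\eps$. By Proposition~\ref{PropRho} it therefore suffices to show, for $\eps<1/32$, that
\begin{equation}\label{EqFew}
\av{\#\{v:x_v\ge\eps\}}\le C(\eps)\rho+256\,\eps+o(1).
\end{equation}
Put $\tau=\eps^3$. We condition on the state at time $0$ and, as explained in Section~\ref{SecCont}, let the process run without skipping operations until time $\tau$.

Fix a leaf $v$ with $x_v\ge\eps$. Let $X$ be the excess of $v$ as driven by its own steps alone, stopped when it overflows or underflows. Let $T$ be the first time at which a neighbour of $v$ underflows in the process in which all operations in $v$ are suppressed. Then $X$ and $T$ are independent, and they describe the true process until $X$ is stopped or time $T$ is reached.

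By Feller's approximation and monotonicity in the starting point, $X$ overflows before time $\tau$ with probability at least some $c(\eps)>0$ when $a$ is large. Let $\alpha_v$ be the probability that $v$ splits before time $\tau$. Then
\[
c(\eps)\,\P\{T>\tau\}\le\alpha_v .
\]
Moreover, $X$ is a martingale with variance rate at most $4$. By Doob's inequality it stays above $\eps/2$ until time $\tau$ with probability at least $1-16\tau/\eps^2\ge1/2$. If this happens and $T\le\tau$, then either $v$ splits before time $\tau$, or a neighbour of $v$ is the receiver of a share with $z\ge\eps/2$ by time $\tau$. Writing $\beta_v$ for the probability of the latter event, we have
\[
\tfrac12\,\P\{T\le\tau\}\le\alpha_v+\beta_v .
\]
Altogether $1\le(2+1/c(\eps))\alpha_v+2\beta_v$. We sum over $v$ and take expectations. A share is counted for at most two leaves $v$, and shares with $z\ge\eps/2$ have rate at most $64/\eps^2+o(1)$ by Lemma~\ref{LemBasic}. This gives~\eqref{EqFew}.
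\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{ThmUtil}]
By Lemma~\ref{LemFew} we have $\av{\sum_vx_v}\le2\eps+o(1)$ for every $\eps>0$, so $\av{\sum_vx_v}=o(1)$. Since $N\ge n/(2a)$,
\[
0\le U-\frac ab=\frac ab\cdot\frac1N\sum_vx_v\le\frac{2a}{n}\sum_vx_v .
\]
The expectation of the right-hand side is $o(1)$ in continuous time, and it is at most twice as large for the discrete chain. As $a/b\to1/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRates}]
The expected number of operations per unit time lies between $2an$ and $4an$. So a class of events of rate $r$ has probability between $r/(4a^2)$ and $r/(2a^2)$ per operation. The first assertion is thus Proposition~\ref{PropRho}.

For the second, fix $\eps>0$ and take $\varphi(x)=(x-\eps)_+^2$ in~\eqref{EqBalance}. The first term is $o(1)$ by Lemma~\ref{LemFew}, and so is the last. The change in a share is never positive. If $z\ge4\eps$, it is at most $z^2/2-9z^2/16=-z^2/16$. Hence $\rate(z^2;\ \text{shares with }z\ge4\eps)=o(1)$. The lower bound in Lemma~\ref{LemBasic} now gives
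\[
\rate(\text{shares})\ge\frac{1}{32\eps^2}-o(1),
\]
and $\eps$ was arbitrary.
\end{proof}

\end{document}
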